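\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\algtext*{EndFunction}
\algtext*{EndIf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\IFP}{$(W,\eps)$-IntervalFrequency}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\rank}{\mathrm{rank}}

\title{Optimal Trade-offs for Stream Frequency\\ over Interval Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval frequency query asks, up to an additive error $\eps W$, how often an item appeared in a chosen part of the last $W$ elements of a stream. We determine the complexity of this problem up to constant factors, for all $W$, all $\eps\le1/2$ and every universe size $u$. Let $m=\min(W,\ceil{1/\eps})$ and $\sigma=\min(m,u)$. Then $\Theta(m\log u+\sigma\log(W/m))$ bits are necessary and sufficient. With $S$ bits of memory, update time $t_u$ and $w$-bit words, the optimal query time is
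\[
\Theta\left(\log\left(2+\frac{\log\sigma}{\log\big(w\min(S,t_uW)/m\big)}\right)\right).
\]
In particular, optimal space and constant update time are compatible with $O(\log\log\eps^{-1})$ query time, but in general not with constant query time. This improves both algorithms of Ben Basat, Friedman and Shahout. Our answers are always correct. Randomness enters only through hash tables on item identifiers, which are not needed when $u=O(m)$. We also determine the optimal space when a query may fail with probability $\delta\ge2^{-m}$.
\end{abstract}

\section{Introduction}

A monitoring system rarely knows in advance which stretch of a stream will matter. An operator who notices an anomaly may ask how often an address appeared in one period, then in a shorter one, until the onset is located. Storing all the traffic is too expensive, so such questions are put to a summary. The summary should be small, keep up with the arrivals, and answer quickly.

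The sliding window model~\cite{DGIM} restricts attention to the last $W$ elements. The frequency of an item in the whole window can be estimated within $\eps W$ using $O(\eps^{-1})$ words and constant time per operation~\cite{WCSS}. Papapetrou et al.~\cite{ECM} let the query choose its own range. Ben Basat, Friedman and Shahout~\cite{BFS} named this problem \IFP{} and gave the best streaming bounds that we know of. Their algorithm HIT answers in $O(\log\eps^{-1})$ time and spends $O(\eps^{-1}\log^2\eps^{-1})$ bits beyond a fixed-window summary. Their algorithm ACC$_k$ answers in $O(k)$ time and spends $O(k\eps^{-1-1/k}\log\eps^{-1})$ extra bits. Both need a lower bound on $\eps$ to achieve constant update time.

It is natural to ask whether one can have optimal space, constant updates and constant queries at once. We show that in general one cannot, and we find the best query time for every space and update budget.

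\subsection*{Contributions}

Let $u$ be the size of the universe and $w$ the word length. Put
\begin{gather*}
m=\min(W,\ceil{1/\eps}),\qquad \sigma=\min(m,u),\\
S^*=m\log u+\sigma\log\frac Wm,\qquad
Q(R)=\log\left(2+\frac{\log\sigma}{\log(wR)}\right).
\end{gather*}
Our main result is that the optimal space is $\Theta(S^*)$ bits, up to $O(1)$ machine words, and that for all $S\ge S^*$ and $t_u\ge1$ the optimal query time with $O(S)$ bits and $O(t_u)$ update time is
\begin{equation}\label{eq:main}
\Theta\big(Q(R)\big),\qquad\text{where } R=\min(S,\,t_uW)/m .
\end{equation}
The upper bound is Theorem~\ref{thm:upper}, and the lower bounds are Theorems~\ref{thm:space} and~\ref{thm:time}. Table~\ref{tbl:comparison} compares them with earlier work. Three consequences are worth stating.
\begin{itemize}
\item Optimal space is achieved together with constant update time, for every $\eps$, and query time $O(\log(2+\log_w\sigma))$. This is exponentially faster than HIT.
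\item Within the space of ACC$_k$, the query time drops from $O(k)$ to $O(\log(k+1))$, and updates are no slower.
\item Suppose that $u\ge m$ and $w=m^{o(1)}$. Updates and queries can both take constant time if and only if both $S$ and $W$ are at least $m^{1+\Omega(1)}$.
\end{itemize}

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|l|c|c|c|}
\hline
Algorithm & Space (bits) & Update time & Query time\\
\hline\hline
ECM~\cite{ECM} (may fail) & $m^2\log W\log\delta^{-1}$ & $\log\delta^{-1}$ & $m\log W\log\delta^{-1}$\\
HIT~\cite{BFS} & $m\log(Wu)+m\log^2m$ & $1+(m\log m)/W$ & $\log m$\\
ACC$_k$~\cite{BFS} & $m\log(Wu)+km^{1+1/k}\log m$ & $k+m^2/W$ & $k$\\
\hline
PACE, $R=1$ & $S^*$ & $1$ & $\log(2+\log_w\sigma)$\\
PACE, $R=\sigma^{1/k}$ & $S^*+m\sigma^{1/k}$ & $1+m\sigma^{1/k}/W$ & $\log(k+1)$\\
PACE, $R=1$ (may fail) & $m\log\min(u,m/\delta)$ & $1$ & $\log(2+\log_w\sigma)$\\
\hline
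\end{tabular}
\caption{Asymptotic bounds for $\eps\ge1/W$, omitting $O(1)$ words. The first three rows are as reported in~\cite{BFS}, and $\delta\ge 2^{-m}$ is the failure probability of a query. As in~\cite{BFS}, a hash table operation counts as one step. Note that $S^*\le m\log(Wu)$.}
\label{tbl:comparison}
\end{table}

Our algorithm, PACE, marks roughly one in every $\Theta(\eps W)$ arrivals of each item and keeps a searchable list of each item's marks. Indexing a mark is expensive, and marks of different items can come in long bursts. We therefore let the later arrivals of an item pay for indexing that item's own marks. Since a list grows only at its end, its index can be split into static pieces of which a query searches just one. This makes the index deterministic and its cost worst-case.

The lower bounds are reductions to theorems of Wang~\cite{Wang} and of P\u{a}tra\c{s}cu and Thorup~\cite{PT06,PT07}. The main work is the algorithm that meets them for all parameters.

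\paragraph*{Paper roadmap}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:block} reduces the problem to an exact problem on blocks, which Section~\ref{sec:pace} solves. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:ext} treats queries that may fail, and Section~\ref{sec:discussion} says what remains open.

\section{Related Work}\label{sec:related}

Counter-based frequency estimation goes back to Misra and Gries~\cite{MG}, and Demaine et al.~\cite{DLM} implemented it with constant time per arrival. Wang~\cite{Wang} proved that its space is optimal. For sliding windows, Lee and Ting~\cite{LT} combined Misra--Gries counters with sampled positions of each item. WCSS~\cite{WCSS}, HIT and ACC$_k$ likewise record the blocks in which a counter overflows. Our reduction is a variant of these. What we add to it is a guarantee on the spacing of the records.

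Exact interval counts are rank queries on a string. For a \emph{static} string, Belazzougui and Navarro~\cite{BN} showed that rank is equivalent to predecessor search, and obtained the optimal query time in near-linear space. We use their reduction for the time lower bound. We also cut the input into pieces as long as the alphabet, following them and Golynski et al.~\cite{GMR}.

The closest work on additive error is by Ben Basat, Jo, Satti and Ugare~\cite{BJSU}. In our notation, they answer approximate rank queries on a static string in $O(\log\log u)$ time with $O(m\log u)$ bits. Their sliding window results concern sums, and so cover the case $u=2$. Strings with arbitrary insertions and deletions support rank in $O(\log n/\log\log n)$ time~\cite{MN}. Constant-time appends are known for bit vectors~\cite{GO} and, in the amortized sense, for a compressed integer set with predecessor queries~\cite{PV}.

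Our index is assembled from known techniques: binary search on the levels of a trie and sampling into buckets~\cite{Willard}, fusion nodes~\cite{FW,PT14}, the logarithmic method~\cite{BS} with background rebuilding~\cite{OvL}, and two-level counts~\cite{Jacobson}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[n]=\{0,\dots,n-1\}$. Items come from $[u]$. We assume $u\ge2$, $W\ge2$ and $0<\eps\le1/2$. Arrivals are numbered from $0$, and $T$ is the number of arrivals so far. For $0\le i\le j\le W$, let $f_x^{i,j}$ be the number of arrivals of $x$ with numbers in $[T-j,T-i)$. Negative numbers carry no arrivals.

\begin{definition}[\cite{BFS}]
An algorithm solves \IFP{} if it supports \textsc{Add}$(x)$, which appends $x$ to the stream, and \textsc{Query}$(x,i,j)$, which returns a number $\hat f$ with $f_x^{i,j}\le\hat f\le f_x^{i,j}+\eps W$.
\end{definition}

We use a word RAM with $w\ge\log(uW)$ and the usual operations, including multiplication and division. A constant number of words that depend only on the parameters may be precomputed. Memory is initialized once, before the stream starts, in time linear in its size. Words of any length $O(w)$ can be simulated at constant cost, with shorter words packed tightly. We may therefore assume that $w$ exceeds any convenient constant. All space bounds are worst-case.

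\paragraph*{Tools}
We use four published results. The first three are deterministic.
\begin{itemize}
\item[(T1)] If sorted integers are packed into one word, the rank of a query integer among them can be found in constant time (\cite{FW}; see~\cite[Lemma~1]{PT14}).
\item[(T2)] With $b$-bit words, a set of at most $k\le b^{1/4}$ words can be kept in $O(k)$ words, with insertion and rank in constant worst-case time~\cite{PT14}.
\item[(T3)] A static dictionary on $K$ one-word keys, with constant lookup time, can be built in $O(K\log(2K))$ time and as many words of memory~\cite{HMP}.
\item[(T4)] A dynamic dictionary can be kept in linear space, with lookups in constant worst-case time and updates in constant expected amortized time. Its answers are always correct~\cite{DKM}.
\end{itemize}
A \emph{hash table} will always mean an instance of (T4) with $O(m)$ entries, run on words of $\Theta(\log u)$ bits. It takes $O(m\log u)$ bits. If $u=O(m)$, a plain array indexed by item does the same job deterministically.

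\begin{table}[t]
\centering\small
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\
\hline
$s$ & arrivals per block: the largest power of two that is at most $\max(1,\eps W/6)$\\
$M$ & blocks per window: the smallest power of two that is at least $W/s$\\
$n$ & blocks per frame: the smallest power of two that is at least $\min(u,M)$\\
$R$ & trade-off parameter, $1\le R\le\sigma$ in the algorithm\\
$D$ & trie degree: the smallest power of two that is at least $wR$\\
$g$ & bucket size: the smallest power of two that is at least $w^5$\\
\hline
\end{tabular}
\caption{Parameters of the algorithm.}
\label{tbl:symbols}
\end{table}

Table~\ref{tbl:symbols} defines the remaining parameters. They satisfy $m\le W/s\le12m$, so $M=\Theta(m)$ and $\sigma\le n=O(\sigma)$. Also, $n$ divides $M$ and $\log n<w$.

\section{Paced Block Counting}\label{sec:block}

\subsection{The Block Problem}

Arrival $t$ belongs to \emph{block} $\floor{t/s}$. In the block problem some arrivals are \emph{marked}, subject to two promises.
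\begin{itemize}
\item[(P1)] After a marked arrival of $x$, the next $s-1$ arrivals of $x$ are unmarked.
\item[(P2)] Any $k$ consecutive blocks contain at most $k+\min(u,M)$ marks.
\end{itemize}
By (P1), an item has at most one mark in a block. An algorithm must support two operations.
\begin{itemize}
\item \textsc{Step}$(x,\mathit{marked})$ processes one arrival, whether marked or not.
\item \textsc{Count}$(x,\alpha,\beta)$ returns the exact number of marks of $x$ in blocks $\alpha,\dots,\beta-1$. Here $\floor{T/s}-M\le\alpha\le\beta\le\floor{T/s}$.
\end{itemize}
Unmarked arrivals do not affect any answer. They are passed on because they supply running time.

\subsection{The Reduction}

Let $\mathcal A$ solve the block problem. Algorithm~\ref{alg:reduction} keeps a \emph{residual} $r(x)\in[s]$ for each item, initially $0$. At most $M$ residuals are positive at any time.

\begin{algorithm}[h]
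\caption{Interval frequencies from block counts}\label{alg:reduction}
\begin{algorithmic}[1]
\Function{Add}{$x$}
\State $\mathit{marked}\gets\textbf{false}$
\If{$r(x)=0$ and $M$ residuals are positive}
\State subtract $1$ from every positive residual \Comment{a \emph{cut}}
\Else
\State $r(x)\gets r(x)+1$
\If{$r(x)=s$}
\State $r(x)\gets0$; \ $\mathit{marked}\gets\textbf{true}$
\EndIf
\EndIf
\State $\mathcal A.\textsc{Step}(x,\mathit{marked})$; \ $T\gets T+1$
\EndFunction
\Function{Query}{$x,i,j$}
\State $C\gets\mathcal A.\textsc{Count}(x,\floor{(T-j)/s},\floor{(T-i)/s})$
\State \Return $C$ if $s=1$, and $s(C+4)$ otherwise
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:reduction}
Algorithm~\ref{alg:reduction} satisfies (P1) and (P2) and solves \IFP. Apart from $\mathcal A$, it uses $O(S^*+w)$ bits, and each operation takes $O(1)$ steps and $O(1)$ hash table operations.
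\end{lemma}

\begin{proof}
A mark resets $r(x)$, and $r(x)$ grows by at most one per arrival of $x$. This gives (P1). The residuals sum to less than $s\min(u,M)$, each arrival adds at most one unit to the sum, and each mark removes $s$ units. This gives (P2). The arguments of \textsc{Count} are in range because $j\le Ms$.

If $s=1$, every arrival is marked and the answer is exact. Otherwise $6s\le\eps W$. Let $I=[T-j,T-i)$, let $c$ be the number of marks of $x$ in $I$, and let $r_0,r_1$ be the values of $r(x)$ at the start and end of $I$. Then
\[
f_x^{i,j}=sc+r_1-r_0+\lambda,
\]
where $\lambda$ counts the cuts in $I$ that decrease $r(x)$ or discard an arrival of $x$. A cut destroys $M+1$ units, counting the arrival that causes it. At most $Ms+W\le2Ms$ units are available during $I$, so $0\le\lambda<2s$. Hence $-s<f_x^{i,j}-sc<3s$. Rounding down the left end of $I$ adds at most one mark of $x$, and rounding down the right end removes at most one. So $|C-c|\le1$, and
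\[
0<s(C+4)-f_x^{i,j}<6s\le\eps W.
\]

It remains to store the residuals when $s\ge2$. If $u\le M$, no cut ever occurs, and an array of $u\log s$ bits suffices. If $u>M$, we use the structure of~\cite{DLM}. There are $M$ records, and a hash table maps items to their records. Records with equal residual form a doubly linked group, each record points to its group, and the nonempty groups are linked in increasing order. A group stores its residual relative to a global offset, modulo $s$.

An increment moves a record to the next group, or to the zero group if it causes a mark. The target group is created if it is missing. An item without a record takes one from the zero group. A cut occurs exactly when the item has no record and there is no zero group, and it only changes the offset. Each action takes constant time, and the structure has $O(M(\log u+\log s))$ bits. Since $s\le W/m$, both cases use $O(S^*)$ bits.
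\end{proof}

\section{The PACE Algorithm}\label{sec:pace}

We group the blocks into \emph{frames} of $n$ consecutive blocks. For each frame and each item, an \emph{occurrence list} holds the positions, within the frame, of the blocks in which the item is marked. This is an increasing sequence of \emph{keys} from $[n]$. By (P2), the lists of one frame hold at most $2n$ keys in total. For a sequence of keys, $\rank(q)$ denotes the number of keys that are at most $q$.

A list is built from two components. Short lists are compact and fast but have bounded capacity. Directories have unbounded capacity but are expensive to extend. We write
\[
\tau=\log(2+\log n/\log D)=O(Q(R)).
\]

\subsection{Short Lists}

\begin{lemma}\label{lem:short}
Fix a constant $c$. For any capacity $K\le w^c$, an increasing sequence of at most $K$ keys can be kept in $O(K\log n)$ consecutive bits, initially zero. Appending a key, reading the $i$th key and computing $\rank$ take constant worst-case time.
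\end{lemma}

\begin{proof}
Let $b=\log n+1$. We first describe a \emph{node}, which holds up to $d$ keys. If $b\le\sqrt w$, take $d=\floor{\sqrt w}$, pack the keys, and use (T1). Otherwise take $d=\floor{b^{1/4}}$ and use (T2) on simulated $b$-bit words. In both cases $d=w^{\Omega(1)}$, appends and ranks take constant time, and a node with room for $k\le d$ keys takes $O(kb)$ bits.

Let $A_0$ be the whole sequence. Split $A_h$ into runs of $d$ consecutive keys, and let $A_{h+1}$ consist of the last key of each complete run. There are $O(1)$ levels. Level $h$ has at most $\floor{K/d^h}$ keys, and we store each of its runs in a node with room for $\min(d,\floor{K/d^h})$ keys. We also keep a plain copy of $A_0$. The total is $O(Kb)$ bits.

An append touches at most one node per level. If $q$ has rank $\rho$ in $A_{h+1}$, its rank in $A_h$ is $\rho d$ plus its rank in run $\rho+1$, which may be empty. So a query also touches one node per level.
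\end{proof}

\subsection{Directories}

We begin with a static structure, a trie of degree $D$ searched as in~\cite{Willard}.

\begin{lemma}\label{lem:static}
Given $K$ sorted keys, one can deterministically build a structure that computes $\rank$ in $O(\tau)$ time, using $O(KDw^2)$ time and words of memory.
\end{lemma}

\begin{proof}
Write the elements of $[n]$ with $k=\ceil{\log n/\log D}\le w$ digits in base $D$. For each prefix $p$ of a key, of length less than $k$, store an array $A_p$ with $D$ entries. The entry $A_p[a]$ is the rank of the largest $k$-digit number that begins with $pa$. The arrays for one prefix length are filled in $O(KD)$ time by a pass over the keys. A dictionary (T3) maps the at most $Kk$ prefixes, tagged with their lengths, to their arrays. It is built in $O(Kw^2)$ time.

Given $q$, find its longest stored prefix $p$ by binary search on the length, in $O(\log(k+1))$ time. Let $a$ be the next digit of $q$. Either $pa=q$, or no key begins with $pa$. In both cases $\rank(q)=A_p[a]$.
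\end{proof}

A \emph{directory} stores an increasing sequence of keys, each with $O(1)$ words of data. A search for $q$ returns the last key that is at most $q$, with its data, or reports that there is none.

\begin{lemma}\label{lem:directory}
There is a deterministic directory with search time $O(\tau)$ and worst-case append time $O(Dw^3)$. Its first $N$ appends allocate $O(NDw^3)$ words in total. A search made while an append is in progress is correct for the sequence either before or after that append.
\end{lemma}

\begin{proof}
Keep the keys in a list with backward links. For $h\ge0$ and $a\ge1$, the $a$th \emph{piece of level $h$} consists of the keys numbered $(a-1)2^h+1,\dots,a2^h$. Its last key arrives with append number $a2^h$. At that point we reserve $O(2^hDw^2)$ words and start to copy the piece and build its structure from Lemma~\ref{lem:static}. The work is divided equally among appends $a2^h,\dots,(a+1)2^h-1$. Each level has one construction in progress, and there are at most $w$ levels. So an append costs $O(Dw^3)$ time, and the memory bound follows by summing over the levels.

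After append $N$, the finished pieces of level $h$ cover the first
\[
e_h=2^h\left(\floor{(N+1)/2^h}-1\right)
\]
keys, for $0\le h\le H=\floor{\log(N+1)}$. We have $e_0=N$, $e_H=0$, and $e_h-e_{h+1}\in\{2^h,2^{h+1}\}$. Hence the keys numbered $e_{h+1}+1,\dots,e_h$ form the last one or two finished pieces of level $h$. Together these at most $2w$ pieces partition the sequence.

At the end of each append, we write the first keys of these pieces into a new short list, along with pointers to the pieces. This takes $O(w)$ time and words. We then publish the new short list by changing a single pointer. Published data is never modified.

A search uses the published short list to find the last piece whose first key is at most $q$. It then searches that piece only.
\end{proof}

\subsection{Occurrence Lists}

An occurrence list is divided into \emph{buckets} of $g$ consecutive keys, and each bucket is a short list.

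Most lists may be much shorter than $g$, so the first bucket grows by doubling, starting from capacity $2$. While a bucket of capacity $K<g$ receives its keys numbered $K/2+1,\dots,K$, each append also copies two keys into a replacement of capacity $2K$. The replacement is complete when the bucket becomes full. Every later bucket is given capacity $g$ when it is opened. A list with $N$ keys thus allocates $O(N\log n)$ bits for buckets, including abandoned copies, and an append to its last bucket takes constant time.

When a bucket other than the first is opened, we start appending its first key to the list's directory. The data stored with the key is the number and address of the bucket. This append is not executed at once. Instead, \emph{every arrival of the item in this frame, marked or not, runs}
\begin{equation}\label{eq:installment}
\left\lceil\frac{c_0Dw^3}{gs}\right\rceil=O(1+R/s)
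\end{equation}
\emph{steps of it}, before its own mark is handled. Here $c_0Dw^3$ is the bound on the append time from Lemma~\ref{lem:directory}. By (P1), opening the next bucket takes at least $gs$ further arrivals of the item. So the append finishes before another one is requested. The directory therefore always covers all buckets except the first and possibly the last. This remains true if the frame ends while an append is unfinished.

To compute $\rank(q)$, compare $q$ with the first key of the last bucket. If $q$ is at least this key, select the last bucket. Otherwise select the bucket returned by the directory, or the first bucket if none is returned. If bucket number $z\ge1$ is selected, the answer is $(z-1)g$ plus the rank within it. This takes $O(\tau)$ time.

Each list has a \emph{header}, which holds its length and $O(1)$ addresses.

\subsection{Frames}

Each frame has its own memory region, initially zero, from which space is allocated consecutively and never released. The buckets of a frame take $O(n\log n)$ bits. Its directories receive at most $2n/g$ keys, so they take
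\[
O\big((n/g)\cdot Dw^3\cdot w\big)=O(nR)
\]
bits. Since $R\le n$, an address within a region has $O(\log n)$ bits, and so does a header. A region of $O(n(\log n+R))$ bits therefore suffices.

If $u\le M$, the region begins with an array of $u\le n$ headers. If $u>M$, then $n=M$. In this case headers are allocated on demand and found through a hash table belonging to the frame, whose keys we also keep on a stack.

Queries refer only to the current frame and the $M/n$ frames before it. We use $M/n+2$ regions in rotation. During the $ns$ arrivals of a frame we zero the spare region, at a cost of $O(1+R/s)$ per arrival. We also empty its hash table, if it has one, with two deletions per arrival.

\paragraph*{Answering \textsc{Count}}
Let $c_x(\phi)\le n$ be the length of the list of $x$ in frame $\phi$. Let $F_x(\beta)$ be the number of marks of $x$ that lie in the frame of block $\beta$ and precede that block. This is a single $\rank$ query. Then
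\begin{equation}\label{eq:count}
\textsc{Count}(x,\alpha,\beta)=F_x(\beta)-F_x(\alpha)+\sum_{\phi=\floor{\alpha/n}}^{\floor{\beta/n}-1}c_x(\phi).
\end{equation}
If $u>M$, the sum has at most one term, which we read from a header.

Suppose that $u\le M$. The sum is at most $M$, so it is enough to know the totals $G_x(\phi)=\sum_{\psi<\phi}c_x(\psi)$ modulo $2M$. Let $b=\log n+1$ and $\kappa=\max(1,\floor{(\log M)/(2b)})$, and divide the frames into groups of $\kappa$. For each item, a circular array holds the last $\ceil{M/(n\kappa)}+2$ groups. A group stores its $\kappa$ lengths in $b$-bit fields, together with the value of $G_x$ modulo $2M$ at its first frame. That value is written when the previous group is completed.

Any $G_x(\phi)$ is then a stored value plus the sum of fewer than $\kappa$ adjacent fields. These fields occupy at most $\frac12\log M$ bits, so one table of $O(\sqrt M\log M)$ bits gives their sum in constant time. The lengths of a frame are entered during the first $u$ arrivals of the next frame, one item per arrival. For the current frame $\phi$, a query uses $G_x(\phi)=G_x(\phi-1)+c_x(\phi-1)$ and reads the last term from its header.

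A group takes $O(\kappa b+\log M)=O(\kappa b)$ bits. The arrays therefore take
\[
O\big(u(M/n+\kappa)b\big)=O(M\log u+u\log M)=O(M\log u)
\]
bits, where the last step uses $2\le u\le M$. Finally, $T$ is stored modulo a common period of the circular arrays, which is $W^{O(1)}$.

\subsection{Analysis}

\begin{theorem}\label{thm:upper}
Let $S\ge S^*$ and $t_u\ge1$, and put $R=\min(S,t_uW)/m$. Then \IFP{} can be solved, with answers that are always correct, using
\begin{itemize}
\item $O(S+w)$ bits;
\item $O(Q(R))$ worst-case time per query;
\item $O(t_u)$ worst-case steps and $O(1)$ hash table operations per update.
\end{itemize}
In particular, the expected amortized update time is $O(t_u)$. If $u=O(m)$, the algorithm is deterministic and all its bounds are worst-case.
\end{theorem}

\begin{proof}
We have $R\ge1$. If $R>\sigma$, replace it by $\sigma$; both give $Q(R)=\Theta(1)$. Run Algorithm~\ref{alg:reduction} with the structure of this section as $\mathcal A$. Correctness follows from Lemma~\ref{lem:reduction} and~\eqref{eq:count}.

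The regions take $(M/n+2)\cdot O(n(\log n+R))=O(m\log u+mR)$ bits. The hash tables, stacks and frame totals take $O(m\log u)$ bits. Adding the residuals gives $O(S^*+mR+w)=O(S+w)$.

A \textsc{Step} finds one header, runs the installment~\eqref{eq:installment}, appends at most one key to a bucket, and does its share of zeroing and of entering totals. This costs $O(1+R/s)=O(1+Rm/W)=O(t_u)$ steps and $O(1)$ hash table operations. A \textsc{Count} makes two $\rank$ queries and does constant further work, including its hash table lookups. It takes $O(\tau)=O(Q(R))$ time.
\end{proof}

Replacing (T4) by the real-time dictionary of~\cite{DM} makes the update bound hold for each individual update, with high probability in $m$.

\section{Lower Bounds}\label{sec:lower}

Let $L=\floor{\eps W}+1$ and $N_0=\floor{W/L}$. Since $L\le W$ and $L\le2\max(1,\eps W)$, we have $m/8\le N_0\le m$. The \emph{run encoding} of a string $y$ of length at most $N_0$ is the stream that repeats each symbol of $y$ exactly $L$ times. It fits in the window. If $x$ occurs $c$ times in a substring of $y$, a correct answer to the corresponding query lies in $[Lc,L(c+1))$. So one query determines $c$ exactly.

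\subsection{Space}

We use the following result of Wang~\cite[Theorem~1.1]{Wang}. Let $k\ge2$ and $W\ge3k$. A deterministic streaming algorithm, even a non-uniform one, that estimates all $k$ frequencies of a string in $[k]^W$ within $\pm W/(3(k-1))$ needs $\Omega(k\log(W/k))$ bits.

\begin{theorem}\label{thm:space}
An algorithm for \IFP{} whose answers are always correct needs $\Omega(S^*)$ bits.
\end{theorem}

\begin{proof}
Fixing the random choices, if there are any, leaves a correct deterministic algorithm. After the run encoding of $y\in[u]^{N_0}$, its memory determines $y$. So it needs $N_0\log u=\Omega(m\log u)$ bits. If $W<3m$, this is $\Omega(S^*)$.

Otherwise $m=\ceil{1/\eps}$. Let $k=\min(u,\floor{2/(3\eps)}+1)$, so that $2\le k\le m$ and $k=\Theta(\sigma)$. For a stream in $[k]^W$, the value $\textsc{Query}(x,0,W)-\eps W/2$ estimates the frequency of $x$ within $\pm\eps W/2$, and $\eps W/2\le W/(3(k-1))$. Wang's bound gives $\Omega(\sigma\log(W/m))$ bits.
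\end{proof}

\subsection{Query Time}

We use the predecessor lower bound of P\u{a}tra\c{s}cu and Thorup. Let $2\le v\le N$ be powers of two, let $w\ge\log(Nv)$, and let $A\ge1$. A static structure that stores any $N$ keys from $[Nv]$ in $NA$ cells of $w$ bits needs
\begin{equation}\label{eq:PT}
\Omega\left(\log\left(2+\frac{\log v}{\log(wA)}\right)\right)
\end{equation}
probes to find a predecessor. This is the second branch of the trade-off in~\cite{PT06}, which gives the minimum for keys of at most $2\log N$ bits. By~\cite{PT07}, the bound also holds for randomized queries that are correct with probability $2/3$.

\begin{theorem}\label{thm:time}
Let $S\ge m$ and $t_u\ge1$, and put $R=\min(S,t_uW)/m$. Suppose that a cell-probe algorithm for \IFP{} uses $O(S+w)$ bits, and that its first $W$ updates on any stream write at most $t_uW$ cells in expectation. Then its worst-case query time $t_q$ is $\Omega(Q(R))$. This holds even if initialization and random bits are free and each query is correct only with probability $2/3$.
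\end{theorem}

\begin{proof}
Clearly $t_q\ge1$, so we may assume $m\ge16$. Let $N$ be the largest power of two that is at most $N_0$, and $v$ the largest that is at most $\min(u,N)$. Then $N=\Theta(m)$, $v=\Theta(\sigma)$ and $Nv\le uW$.

\emph{From predecessors to intervals.} This step follows~\cite{BN}. Let $Y\subseteq[Nv]$ have $N$ keys, and view the key $xN+p$ as the pair $(x,p)\in[v]\times[N]$. List the keys by nondecreasing $p$, and let $y$ be the string of their first components. Let $P[p]$ count the keys with second component at most $p$, and let $X[x]$ count those with first component less than $x$. The number of keys that are at most $(x,p)$ is $X[x]$ plus the number of occurrences of $x$ among the first $P[p]$ symbols of $y$. We store $P$, $X$ and the sorted keys in $O(N)$ cells. A predecessor query then costs $O(1)$ probes and one interval query on the run encoding of $y$.

\emph{Fixing the randomness.} This step uses Newman's sampling argument~\cite{Newman}. A \emph{seed} fixes all random choices of the algorithm, including those made at initialization. Call a seed \emph{bad} for a set $Y$ and a query key $z$ if processing the stream of $Y$ writes more than $30t_uW$ cells, or if the interval query for $z$ is answered wrongly. A random seed is bad with probability at most $1/30+1/3<0.37$.

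There are at most $(Nv)^{N+1}$ pairs $(Y,z)$. By Hoeffding's inequality and a union bound, some list $\Lambda$ of $O(Nw)$ seeds has at most a $0.4$ fraction of bad seeds for every pair. By the same argument, each $Y$ has a sample $\Lambda_Y$ of $O(w)$ members of $\Lambda$ with at most a $0.45$ fraction of bad seeds for every $z$. We hard-wire $\Lambda$, and the initial memory for each of its seeds, into the query algorithm.

\emph{The static structure.} For each seed of $\Lambda_Y$, store its index in $\Lambda$ and the memory that results from the stream of $Y$. If $S\le t_uW$, store this memory in full. Otherwise, as in~\cite{PT06}, store only the written cells, in a static perfect hash table~\cite{FKS}; store an empty table if there are more than $30t_uW$ of them. Either way a seed takes $O(mR)$ cells, and a probe of the original algorithm is simulated by $O(1)$ probes.

A predecessor query picks a random seed of $\Lambda_Y$ and simulates at most $t_q$ probes of the interval query. It is correct with probability at least $0.55$. Taking the most frequent result of a constant number of repetitions raises this to $2/3$. We have built a predecessor structure with $A=O(wR)$ and query time $O(t_q)$. The claim follows from~\eqref{eq:PT}.
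\end{proof}

Theorems~\ref{thm:upper}--\ref{thm:time} together prove~\eqref{eq:main}.

\section{Extension to Queries That May Fail}\label{sec:ext}

Suppose now, as in~\cite{ECM}, that for each fixed stream and query the answer needs to be correct only with probability $1-\delta$. Theorem~\ref{thm:time} shows that this does not make queries faster. It does remove the dependence of the space on $W$. The upper bound below combines PACE with hashing of items and sampling of arrivals, two devices used for whole-stream frequencies in~\cite{CM,BDW}.

\begin{theorem}\label{thm:random}
Let $2^{-m}\le\delta\le1/3$ and $S_\delta=m\log\min(u,m/\delta)$. If each query may fail with probability $\delta$, then the space and time bounds of Theorem~\ref{thm:upper} can be achieved for every $S\ge S_\delta$, and $\Omega(S_\delta)$ bits are necessary. For constant $\delta$, no hash tables are needed and all time bounds are worst-case.
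\end{theorem}

\begin{proof}
\emph{Upper bound.} We may assume $\eps\ge1/(2m)$: if $\eps W<1$, use $\eps=1/(2W)$ and round the answers down.

Let $v=\ceil{8m/\delta}$. If $u>v$, map the items to $[v]$ with a universal hash function, stored in $O(1)$ words. Collisions only increase an interval frequency, by at most $W/v$ in expectation. The increase exceeds $\eps W/2$ with probability at most $2/(\eps v)\le\delta/2$. It remains to achieve error $\eps W/2$, with failure probability $\delta/2$, on a universe of size $\min(u,v)$.

Let $W_0=Cm^2\ln(12/\delta)$ for a large constant $C$. If $W\le2W_0$, run PACE directly. Otherwise choose a power $p$ of $1/2$ with $W_0\le pW<2W_0$, and keep each arrival independently with probability $p$. Run PACE on the kept arrivals, with window $\ceil{pW}$ and additive error $\Delta=\eps pW/14\ge2$. To answer $(x,i,j)$, obtain its answer $a$ for $(x,\floor{pi},\floor{pj})$ and return $(a+3\Delta)/p$.

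Let $f$ be the true frequency after hashing. For the analysis, pad a short stream at its start with a dummy item. Consider the number of kept arrivals among the last $i$, the number among the last $j$, and the number of kept copies of $x$ in the interval. These are binomial variables with means $pi,pj,pf\le pW$. By the Chernoff bound, each deviates from its mean by more than $\Delta/2$ with probability at most $2\exp(-\Delta^2/(12pW))\le\delta/6$. If none does, each endpoint of the query is off by at most $\Delta$. Then $pf-3\Delta\le a\le pf+4\Delta$, and the output lies in $[f,f+\eps W/2]$.

In both cases PACE runs on a window of length $m^{O(1)}$, since $\delta\ge2^{-m}$. Its parameters $m$ and $\sigma$ change by constant factors. Its space requirement is thus $O(m\log\min(u,v)+\sigma\log m)=O(S_\delta)$, because $\sigma\log m=O(m\log\sigma)$. When we sample, the window is at least $m^2$ and $R$ is capped at $O(m)$, so updates take constant time. For constant $\delta$ the universe has size $O(m)$, so arrays replace the hash tables.

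\emph{Lower bound.} We may assume $m\ge16$, since otherwise $S_\delta=O(1)$. As $\min(u,m/\delta)\le\sigma\cdot\min(u,1/\delta)$, it suffices to prove the bounds $\Omega(m\log\sigma)$ and $\Omega(m\log\min(u,1/\delta))$. We feed the algorithm the run encoding of a random string $y$ and condition on its random choices.

For the first bound, take the median of a constant number of copies, so that a query fails with probability at most $1/25$. Let $2^h$ be the largest power of two that is at most $\min(u,N_0)$. Let $y$ consist of $r=\floor{N_0/2^h}$ independent uniform permutations of $[2^h]$. Its entropy is $r\log((2^h)!)\ge rh2^h/2$. The string is determined by the $h$-bit position of each item in each permutation. Given the leading bits of such a position, one query reveals the next bit. By Fano's inequality, each of these $rh2^h$ bits has entropy at most $1/4$ given the preceding bits and the memory. So the memory has at least $rh2^h/4=\Omega(m\log\sigma)$ bits.

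For the second bound, let $k=\min(u,\floor{1/(2\delta)})$. If $k<16$, the first bound already implies it. Otherwise let $y$ be uniform in $[k]^{N_0}$. Each symbol is recovered by $k$ queries with probability at least $1/2$. By Fano's inequality, the memory has at least $N_0(\frac12\log k-1)=\Omega(m\log k)$ bits.
\end{proof}

\section{Discussion}\label{sec:discussion}

Up to constant factors, the query time for interval frequencies depends on the space and the update time only through $\min(S,t_uW)$. Extra memory helps only as far as the updates in one window are able to fill it. At optimal space with constant update time, the price of choosing the interval at query time is $\Theta(\log(2+\log_w\sigma))$ time per query.

Our results are asymptotic. We have not implemented PACE or optimized its constants, and we make no claim that it beats HIT or ACC$_k$ in practice.

For large universes our update bound relies on hashing, and we do not know whether a fully deterministic algorithm can match it. Taking $u=W^2$ and $\eps<1/W$, such an algorithm would give a deterministic linear-space membership structure with constant insertion time and $O(\log\log W)$ lookup time. The best known deterministic bound for that problem is $O((\log\log W)^2/\log\log\log W)$ per operation~\cite{AT}, and Yingchareonthawornchai and Zuzic~\cite{YZ} recently proved that constant time for both operations is impossible.

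\end{document}
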